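# Large-N laws for intensity statistics and localization in the Bose-Hubbard trimer

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eigenstates of the Bose-Hubbard trimer have been reported to escape the regular/irregular classification in two ways. Their intensity statistics turn anomalous above the energy of the dark stationary point, and some of them stay localized at that point when it is unstable. We derive rigorous laws for both effects at large particle number $N$. With no assumption on the dynamics, the energy-averaged participation number of order $q$ grows at most as $N^{(3q-1)/(2q-2)}$ for $q>3$ just above that energy, and as $N^{(7q-2)/(4q-4)}$ for $q>6$ just below it. Random waves attain these exponents. Porter-Thomas statistics therefore fail even for hard chaos. The largest overlap of an eigenstate with the dark state is $O(1/\ln N)$ when the point is unstable. When it is stable, the overlap has an explicit positive limit for almost every bias, and hybridization vanishes faster than any power of $1/N$.

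## I. Introduction

Semiclassical theory sorts the eigenstates of a mixed system into two families. Following Percival [1], some live on invariant tori and the others on the chaotic sea, where Berry [2] models them as random waves. A common test of the latter picture compares the intensities of an eigenstate with the Porter-Thomas law of the Gaussian orthogonal ensemble (GOE).

Varma, Vardi and Cohen [3] carried out this test numerically for the Bose-Hubbard trimer, using generalized participation numbers $M_q$. Below the energy $E_{\rm SP}$ of the dark stationary point (SP), they found $M_{10}/M_2$ approaching its GOE value. Above $E_{\rm SP}$ they found a smaller ratio and long intensity tails, which they ascribed to hybridization and to a conjectured hierarchy of islands. They also concluded that the SP pins an eigenstate whether or not it is stable; see Ref. [4] for a recent continuation. Related departures from the GOE appear in Refs. [5–7], while in other models the fraction of hybrid states is seen to decay in the classical limit [8]. The smooth envelope of the intensities is known semiclassically [9,10], although the stated range of validity of Ref. [10] excludes Fock states with small hopping energy. We know of no earlier determination of the large-$N$ exponents of the high moments.

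Here we find these exponents and show that they are set by Fock states with a nearly empty site. They jump exactly at $E_{\rm SP}$, for a reason unrelated to islands, and they differ from the GOE exponent on both sides. We also show that a finite overlap with the dark state survives the classical limit only if the SP is linearly stable, and we compute it.

Several ideas are borrowed. Domination of high moments by singularities goes back to Berry's theory of twinkling [11]. Rigorous Bogoliubov theory is developed in Ref. [12], and for excited condensates in Ref. [13]. Logarithmic limits on localization at unstable structures are familiar from scarring [14] and from one-dimensional problems [15]. Varying a parameter to pass from approximate to exact eigenstates is due to Hassell [16]. That method has yielded Percival's conjecture for mushroom billiards, partial concentration on KAM tori [17], and bouncing-ball modes [18]. We combine it with a virial inequality to obtain norm convergence of individual mid-spectrum eigenvectors.

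## II. Trimer Hamiltonian

With the hopping frequency set to unity, interaction $u>0$ and bias $v$, the Hamiltonian for $N$ bosons is $H=\hat W+\hat K$, where

$$
\hat W=v\hat n_2+\frac{u}{2N}\sum_{i=1}^3\hat n_i^2,\qquad
\hat K=-\frac12\left(a_2^\dagger a_1+a_3^\dagger a_2+{\rm H.c.}\right). \tag{1}
$$

The Fock states $|n\rangle$ span a space of dimension $\mathcal N=(N+1)(N+2)/2$.

A phasespace point is a unit vector $\alpha_i=\sqrt{p_i}\,e^{i\phi_i}$, up to a global phase. The classical energy per particle is

$$
h=w(p)-J_1\cos\theta_1-J_3\cos\theta_3,\qquad w(p)=vp_2+\frac u2\sum_i p_i^2, \tag{2}
$$

with $J_i=\sqrt{p_ip_2}$ and $\theta_i=\phi_i-\phi_2$. The occupations $p$ range over a triangle. We write $d\alpha=dp\,d\theta$, with both uniform measures normalized to unity.

The $N$-particle coherent states satisfy $\mathcal N\int d\alpha\,|\alpha\rangle\langle\alpha|=1$, and $|\langle n|\alpha\rangle|^2$ is the multinomial distribution with probabilities $p$. Their energy width obeys (Appendix A)

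$$
\big\|(H-Nh(\alpha))|\alpha\rangle\big\|\le C\sqrt N. \tag{3}
$$

Throughout, $N$ is large, and $c,C$ are positive constants independent of $N$ and of the scales $r,m$ introduced below. We write $A\asymp B$ for $cB\le A\le CB$.

## III. Eigenstate measures

As in Ref. [3], the intensities, moments and participation numbers of an eigenstate are

$$
X_{\nu,n}=|\langle n|E_\nu\rangle|^2,\qquad R_q=\sum_nX_{\nu,n}^q,\qquad M_q=R_q^{-1/(q-1)}, \tag{4}
$$

with $q>1$. An *energy bin* is a fixed closed interval $I$ of positive length in the interior of the range of $h$. It contains a number of levels $E_\nu/N$ of order $\mathcal N$. We denote the average of $R_q$ over these levels by $\overline R_q$, and define $\overline M_q=\overline R_q^{\,-1/(q-1)}$.

The *pooled distribution* is that of $x=\mathcal NX_{\nu,n}$ over all $n$ and all levels in the bin. The GOE predicts an exponential tail for $x$, and $\overline M_q\asymp N^2$ for every $q$.

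## IV. Mapping the energy shell

The projection of the energy shell $h=\varepsilon$ onto the triangle has density

$$
\rho(\varepsilon|p)=\int d\theta\,\delta(\varepsilon-h). \tag{5}
$$

As a function of $\varepsilon$, this is a convolution of two arcsine densities of half-widths $J_1$ and $J_3$, centered at $w(p)$. Its strongest singularities lie on the edges of the triangle, which are of two kinds.

On the edge $p_2=0$ both hopping amplitudes vanish, and $h$ ranges over $[u/4,u/2]$. The lower end is $E_{\rm SP}/N=u/4$. On the edges $p_1=0$ and $p_3=0$ one bond survives, and $h$ ranges over the energy interval $[\varepsilon_-,\varepsilon_+]$ of a dimer. The corners have energies $u/2$ and $u/2+v$.

We consider bins that avoid the five thresholds $u/4$, $u/2$, $u/2+v$ and $\varepsilon_\pm$. Each is assigned an exponent $\sigma$:

- **Type A**, $\sigma=1$: the bin lies in $(u/4,u/2)$, so the middle site can be emptied.
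- **Type B**, $\sigma=1/2$: the bin lies in $(\varepsilon_-,\varepsilon_+)$ and is not of type A, so only an outer site can be emptied.
- **Type C**, $\sigma=0$: no site can be emptied.

For the parameters $u=3$, $v=0.1$ of Ref. [3], $h$ ranges from about $-0.14$ to $1.76$, and $\varepsilon_-\le0.3$. The hard-chaos window of that work is at $\varepsilon\approx0.62$ and is of type B. Its mixed-chaos window is at $\varepsilon\approx1.0$ and is of type A.

The exponent $\sigma$ measures how strongly the shell accumulates where it touches an edge. For $\varepsilon\in I$ and small $r$ we define a contact region $G$.

For type A, choose $p^*$ on the edge $p_2=0$ with $w(p^*)=\varepsilon$, and let

$$
G=\{p_2\le r^2,\ |p_1-p_1^*|\le r\}. \tag{6}
$$

Here $J_1,J_3\le r$, so the phases need no restriction.

For type B, the connected curve $p_1=0$, $\sin\theta_3=0$ passes through both extremes of the dimer energy. It therefore contains a point $(p^*,\theta_3^*)$ with $h=\varepsilon$. Let

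$$
G=\{p_1\le r^2,\ |p_2-p_2^*|\le r,\ |\theta_3-\theta_3^*|\le\sqrt r\}. \tag{7}
$$

Here $J_1\le r$, and $\cos\theta_3$ varies only by $O(r)$ because it is at an extremum.

In both cases $p^*$ stays away from the corners, whose energies are not in $I$. Hence, uniformly in $\varepsilon\in I$,

$$
|h-\varepsilon|\le Cr\ \text{ on }G,\qquad {\rm vol}(G)\ge c\,r^{4-\sigma}. \tag{8}
$$

Section VI converts this estimate into a statement about eigenstates. First we treat the SP that marks the threshold between the two types.

## V. The dark stationary point

Let $d=(a_1-a_3)/\sqrt2$ and $b=(a_1+a_3)/\sqrt2$. The dark state has all particles in the mode $d$. It is the vacuum $|0\rangle$ of the depletion operator $\hat m=\hat n_b+\hat n_2$. Following Ref. [12], we identify the $N$-particle space with the subspace $\hat m\le N$ of the two modes $b,a_2$. With $\Delta=u/2-v$, the operator $H_N=H-E_{\rm SP}$ is exactly

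$$
H_N=-\Delta\hat n_2-\frac{b^\dagger a_2+a_2^\dagger b}{\sqrt2}+\frac u4\left(b^\dagger\hat s+\hat sb\right)^2+\frac{3u}{4N}\hat n_2^2. \tag{9}
$$

Here $\hat s=\sqrt{1-\hat m/N}$, continued by zero for $\hat m>N$, so that the physical subspace is invariant.

Setting $\hat s=1$ and dropping the last term gives the Bogoliubov Hamiltonian $H_B$. Its frequencies, which agree with those of Ref. [3], solve

$$
\omega^4-(1+\Delta^2)\,\omega^2+\kappa^2/4=0,\qquad \kappa^2=1+2u\Delta. \tag{10}
$$

We call the SP *unstable* if a frequency is not real. We call it *stable* if $0<\kappa<1+\Delta^2$, which gives two distinct frequencies $\omega_+>\omega_->0$. The quantity of interest is the largest overlap $Q=\max_\nu|\langle0|E_\nu\rangle|^2$.

**Unstable SP.** Every eigenstate satisfies

$$
{\rm Prob}(\hat m\le m)\le C\,\frac{\ln m}{\ln N},\qquad 2\le m\le N. \tag{11}
$$

In particular $Q\le C/\ln N$, and the median depletion grows at least as a power of $N$. The proof is in Appendix C. Since $\ln150\approx5$, this is compatible with the strong localization seen at $N=150$ in Ref. [3]. It shows that localization on the scale of the dark state does not survive the classical limit.

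**Stable SP.** Now $H_B$ has a complete set of eigenstates $\varphi_k$, labeled by quasiparticle numbers $k=(k_+,k_-)$. One mode carries negative energy. These states therefore sit in the middle of the many-body spectrum, where they could hybridize with nearby levels.

Appendix D shows that, for each $u$ and almost every $v$ in the stable range, they do not. For every $k$ and all large $N$ there is a nondegenerate exact eigenstate that converges in norm to $\varphi_k$. For this state

$$
{\rm Prob}(\hat m>N^a)=O(N^{-l})\quad\text{for all }a,l>0. \tag{12}
$$

Its weight outside any fixed phasespace neighborhood of the SP thus vanishes faster than any power. For the same values of $v$,

$$
\lim_{N\to\infty}Q=4\sqrt\kappa\left[1+\kappa+\frac{|u-(1+\kappa)\Delta|}{\sqrt{1+\Delta^2-\kappa}}\right]^{-1}. \tag{13}
$$

At $v=0.1$ the right-hand side equals $0.93$ for $u=0.1$ and $0.54$ for $u=3.5$.

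The mechanism is a separation of level velocities $dE_\nu/dv=\langle\hat n_2\rangle$. A fast level crosses the energy of $\varphi_k$ too quickly to be resonant for more than a negligible set of $v$. A slow level has bounded depletion, by a virial inequality, and must itself approach a Bogoliubov state.

## VI. Intensity statistics

Our main result is that, in every bin of Sec. IV, the exact eigenstates obey

$$
\overline M_q\le CN^{\beta_q},\qquad \beta_q=2-\frac{\max(0,\sigma q-3)}{2(q-1)}, \tag{14}
$$

and that random waves attain this exponent. The critical order $q_c=3/\sigma$ is $3$ for type A and $6$ for type B. For $\sigma q\le3$ the inequality is just $M_q\le\mathcal N$, so we assume $\sigma>0$ in proving it.

**Weight near the edges.** Take $N^{-1/2}\le r\le r_0$, with $r_0$ small, and fix a large constant $\Lambda$. Divide $I$ into equal cells of width between $2\Lambda r$ and $4\Lambda r$. Consider a cell with center $\varepsilon$, spectral projector $\Pi$ and contact region $G$. Associate with it the set of Fock states

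$$
S=\{n_2\le\Lambda Nr^2,\ |n_1-Np_1^*|\le\Lambda Nr\} \tag{15}
$$

for type A, with the indices $1$ and $2$ interchanged for type B. Let $\hat P$ project onto $S$. Since $Nr^2\ge1$, we have $|S|\le C\mathcal Nr^3$.

Let $\alpha\in G$. By Eqs. (3) and (8) and Chebyshev's inequality, the weight of $|\alpha\rangle$ outside the cell is at most $C/\Lambda^2$, with $C$ independent of $\Lambda$. By the Markov and Chebyshev inequalities for the multinomial distribution, its weight outside $S$ is at most $1/\Lambda+2/\Lambda^2$. Choose $\Lambda$ so that both weights are below $1/16$. Then $\|\hat P\Pi|\alpha\rangle\|\ge1/2$, and

$$
{\rm Tr}(\Pi\hat P)=\mathcal N\int d\alpha\,\big\|\hat P\Pi|\alpha\rangle\big\|^2\ge c\,\mathcal Nr^{4-\sigma}. \tag{16}
$$

Let $P_\nu=\sum_{n\in S}X_{\nu,n}$ be the weight of an eigenstate on the set attached to its own cell. There are at least $c/r$ cells and at most $\mathcal N$ levels. Summing Eq. (16) over cells gives the bin average

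$$
\overline P\ge c\,r^{3-\sigma}. \tag{17}
$$

The mean intensity on these sets thus exceeds $1/\mathcal N$ by a factor of order at least $r^{-\sigma}$. No property of the classical trajectories has been used.

**Moments.** Hölder's inequality gives $R_q\ge P_\nu^q/|S|^{q-1}$. Averaging with Jensen's inequality, we find

$$
\overline R_q\ge c\,\mathcal N^{1-q}\,r^{3-\sigma q}. \tag{18}
$$

The choice $r=N^{-1/2}$ proves Eq. (14).

**Tails.** For any $y>0$ we have $\sum_n\max(x-y,0)\ge\mathcal NP_\nu-y|S|$. The pooled mean of $\max(x-y,0)$ is therefore at least $cr^{3-\sigma}-Cyr^3$. Choosing $r^\sigma=c/(2Cy)$ gives

$$
\int_y^\infty{\rm Prob}(x>y')\,dy'\ge c\,y^{1-q_c},\qquad C\le y\le cN^{\sigma/2}. \tag{19}
$$

This excludes an exponential tail. In this integrated sense the tail is at least as heavy as $y^{-3}$ for type A and $y^{-6}$ for type B.

**Individual states.** The failure of GOE scaling is not confined to a vanishing fraction of the levels. Since $P_\nu\le1$, Eq. (17) implies that a fraction at least $cr^{3-\sigma}/2$ of them have $P_\nu\ge cr^{3-\sigma}/2$. Each of these satisfies

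$$
M_q/\mathcal N\le C\,r^{(\sigma q-3)/(q-1)}. \tag{20}
$$

Now hold $r$ fixed. For $q>q_c$ and any threshold, however small, a fraction of the eigenstates bounded below independently of $N$ has $M_q/\mathcal N$ under that threshold.

**Random waves.** Take the cells with $r=N^{-1/2}$. In each cell, replace the eigenstates by a uniformly random real orthonormal basis of the same subspace. This version of Berry's model spreads over the entire shell and ignores any islands. Equation (16) is independent of the basis, so all the bounds above still hold. Appendix A proves the reverse inequality, and hence

$$
\overline M_q^{\,\rm RW}\asymp N^{\beta_q}\qquad(q\ne q_c), \tag{21}
$$

where the average includes the random bases. The same scaling holds for an individual random wave with probability arbitrarily close to one. By Markov's inequality, Eq. (21) also gives ${\rm Prob}(x>y)\le Cy^{-q}$ for every $q<q_c$, so the tail exponent in Eq. (19) is sharp as well.

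| Bin | Site that can be emptied | $q_c$ | $\beta_2$ | $\beta_{10}$ | $\beta_\infty$ | $M_{10}/M_2$ for random waves |
|---|---|---|---|---|---|---|
| A | middle | 3 | 2 | 29/18 | 3/2 | $N^{-7/18}$ |
| B | outer only | 6 | 2 | 17/9 | 7/4 | $N^{-1/9}$ |
| C | none | none | 2 | 2 | 2 | order one |

*Table I. Scaling exponents. The $\beta_q$ are exact for random waves and are upper bounds for the true $\overline M_q$.*

Table I changes the interpretation of the numerical findings. A drop of $M_{10}/M_2$ and a heavier tail on crossing $E_{\rm SP}$ occur even for states that fill the shell uniformly. Neither is, by itself, evidence of hybridization or of a hierarchy of islands. Such evidence requires dividing out the envelope first, as is done in Ref. [19]. Below $E_{\rm SP}$ the random-wave ratio also tends to zero, but only by about 7% per doubling of $N$, which is easily mistaken for convergence.

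**Larger lattices.** The type A argument extends to $L$ sites with any pattern of bonds, where $\mathcal N\asymp N^{L-1}$. Suppose that $L_0\le L-2$ sites together touch every bond. On the face where these sites are empty, $h=w$. Choose an interior point of the face at which the gradient of $w$ along the face is nonzero, and a small bin around its energy.

In a fixed neighborhood of that point, define $G$ by $p_i\le r^2$ on the $L_0$ sites and $|w-\varepsilon|\le r$. Define $S$ by the same conditions on $n/N$, widened by $\Lambda$, in a slightly larger neighborhood. Then ${\rm vol}(G)\ge cr^{2L_0+1}$ and $|S|\le C\mathcal Nr^{2L_0+1}$. The steps leading to Eq. (18) give $\overline P\ge cr^{2L_0}$ and

$$
\overline M_q/\mathcal N\le CN^{-(q-2L_0-1)/(2q-2)}. \tag{22}
$$

For an open chain one can take $L_0=\lfloor L/2\rfloor$. GOE scaling of the high moments therefore fails in the classical limit of every chain with $L\ge3$.

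## VII. Summary

We have obtained large-$N$ laws for the two effects reported in Ref. [3]. The high moments are constrained by the contact of the energy shell with the boundary of Fock space. The critical order drops from 6 to 3 at $E_{\rm SP}$, because that is the lowest energy at which the middle site can be emptied. The bounds hold for the exact eigenstates whether the motion is regular, mixed or chaotic, and random waves saturate them.

The overlap with the dark state is decided by linear stability. It vanishes at least logarithmically at an unstable SP. At a stable SP it converges to Eq. (13) for almost every bias, and the Bogoliubov states do not hybridize to any order in $1/N$.

Three questions remain open. We have not proved the reverse of Eq. (14) for true eigenstates, which would be a strong form of Berry's conjecture. We have not determined the overall fraction of hybrid states, or explained the slope $1.85$ of $M_2$ measured in Ref. [3], to which islands may well contribute. Finally, Eq. (11) still allows weaker concentration at an unstable SP, with depletion $N^a$ for some $a<1$.

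## Appendix A: Coherent states and random waves

**Operator ordering.** Define ${\rm Op}[f]=\mathcal N\int d\alpha\,f(\alpha)|\alpha\rangle\langle\alpha|$. For a monomial $f=\bar\alpha^\mu\alpha^{\mu'}$ with multi-indices $|\mu|=|\mu'|=l$,

$$
\langle\alpha|a^{\dagger\mu}a^{\mu'}|\alpha\rangle=\frac{N!}{(N-l)!}f,\qquad
{\rm Op}[f]=\frac{(N+2)!}{(N+2+l)!}\,a^{\mu'}a^{\dagger\mu}.
$$

The second identity follows by inserting the $(N+l)$-particle resolution of unity between the two factors. Reordering such a product changes it by $O(N^{l-1})$ in norm. Hence $(H/N-\varepsilon)^2$ has coherent-state expectation $(h-\varepsilon)^2+O(1/N)$, which gives Eq. (3). Likewise,

$$
{\rm Op}[(h-\varepsilon)^2]=(H/N-\varepsilon)^2+O(1/N). \tag{A1}
$$

**Levels in a cell.** From now on $r=N^{-1/2}$. Choose two interior points in the coordinates $(p,\theta)$, with energies below and above $I$. The segment joining them, and all its small parallel translates, cross the band $|h-\varepsilon|\le r$ around the center of any cell. Along these segments $h$ is Lipschitz, so the band has volume at least $cr$. By Eq. (3), coherent states in the band have most of their weight in the cell. The number of levels in the cell is therefore

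$$
D={\rm Tr}\,\Pi\ge c\,\mathcal Nr. \tag{A2}
$$

**Reduction to a classical integral.** For any $\varepsilon$ in the cell, let $g=[1+(h-\varepsilon)^2/r^2]^{-1}$. For a unit vector $\psi$ in the range of $\Pi$, the resolution of unity and the Cauchy-Schwarz inequality give

$$
|\langle n|\psi\rangle|^2\le\langle n|{\rm Op}[g]|n\rangle\,\langle\psi|{\rm Op}[1/g]|\psi\rangle.
$$

The last factor is bounded, by Eq. (A1). Maximizing over $\psi$ yields

$$
\Pi_{nn}\le Cr\int dp\,B_n(p)\,\rho_r(\varepsilon|p).
$$

Here $B_n=\mathcal N|\langle n|\alpha\rangle|^2$, and $\rho_r$ is $\rho$ convolved in energy with a normalized Lorentzian of width $r$. Since $\int B_n\,dp=1$ and $\sum_nB_n=\mathcal N$, Jensen's inequality gives

$$
\sum_n\Pi_{nn}^q\le C\mathcal Nr^q\int dp\,\rho_r(\varepsilon|p)^q. \tag{A3}
$$

A random unit vector in the cell has $\mathbb E X_n^q\le C(\Pi_{nn}/D)^q$. We use Eq. (A2), average Eq. (A3) over $\varepsilon$ in the cell, and sum over cells. The result is

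$$
\overline R_q^{\,\rm RW}\le C\mathcal N^{1-q}\,\mathcal I_q,\qquad
\mathcal I_q=\int_Id\varepsilon\int dp\,\rho_r^q. \tag{A4}
$$

To prove Eq. (21), it remains to show that $\mathcal I_q\le C\max(1,r^{3-\sigma q})$ for $q\neq q_c$. By Hölder's inequality it suffices to treat $q>2$.

**The integral.** By symmetry take $p_1\le p_3$, and write $j=J_1\le J=J_3$. The arcsine density of half-width $J$ is at most

$$
J^{-1/2}\left(|y-J|^{-1/2}+|y+J|^{-1/2}\right).
$$

The Hardy-Littlewood-Sobolev inequality [20] states that $\||y|^{-1/2}*f\|_q\le C\|f\|_t$ for $1/t=1/2+1/q$ and $2<q<\infty$. Let $f$ be the narrower arcsine density convolved with the Lorentzian. Since $t<2$, both factors lie in $L^t$, and scaling gives $\|f\|_t\le C(j+r)^{1/t-1}$. For $J<r$ we use instead the $L^q$ norm of the Lorentzian alone. Together these give

$$
\int d\varepsilon\,\rho_r^q\le C\,(J+r)^{-q/2}(j+r)^{1-q/2}. \tag{A5}
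$$

Wherever the support of $\rho(\cdot|p)$ stays a fixed distance from $I$, $\rho_r$ is bounded on $I$. This disposes of a neighborhood of the corners, so we may assume $p_3\ge c$. Put $s=\sqrt{p_2}$. Then $J\asymp s$ and $dp\propto j\,dj\,ds/s$, so

$$
\mathcal I_q\le C+C\int_0^1\frac{ds}{s}\,(s+r)^{-q/2}\int_0^s j\,(j+r)^{1-q/2}\,dj. \tag{A6}
$$

- For type A, the range $s<r$ contributes at most $Cr^{3-q}$. For $q<6$ the rest is at most $C\int_r^1s^{2-q}ds$, which has the required size when $q\ne3$. For $q\ge6$, the bound $\rho_r\le1/r$ gives $\mathcal I_q\le r^{4-q}\mathcal I_4\le Cr^{3-q}$.
- For type B, a neighborhood of the edge $p_2=0$ can also be discarded, so $s\ge c$. What remains is at most $C\int_0^1(j+r)^{2-q/2}dj\le C\max(1,r^{3-q/2})$ for $q\ne6$.
- For type C, neighborhoods of all edges can be discarded. Then $j\ge c$ and $\mathcal I_q\le C$.

**Typical random waves.** The upper bound on $R_q$ holds with high probability by Markov's inequality. For the lower bound, Eq. (A3) with $q=2$ gives $\sum_{\rm cells}D^2\le C\mathcal N^2r$. All but an arbitrarily small fraction of the states therefore lie in cells with $D\le C\mathcal Nr$.

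In such a cell, $P_\nu=z^TAz/|z|^2$, where $A=\Pi\hat P\Pi$ and $z$ is a standard Gaussian vector in $D$ dimensions. The bound $\mathbb E\,e^{-\lambda z^TAz}\le(1+2\lambda\,{\rm Tr}A)^{-1/2}$ implies ${\rm Prob}(z^TAz\le t\,{\rm Tr}A)\le\sqrt{et}$. Also ${\rm Prob}(|z|^2>D/t)\le t$. By Eq. (16), $P_\nu\ge cr^{3-\sigma}$ with probability as close to one as desired. Equation (18) then holds for the individual state.

## Appendix B: Bogoliubov analysis of the SP

Equation (9) follows from $\hat n_1-\hat n_3=b^\dagger d+d^\dagger b$ and $\hat n_1+\hat n_3=N-\hat n_2$. The Taylor remainder of order $l$ of $\sqrt{\max(1-y,0)}$ is bounded by $Cy^l$ for all $y\ge0$. Hence, for each $l\ge1$,

$$
\Big\|\Big(H_N-H_B-\sum_{j=1}^{l-1}N^{-j}H^{(j)}\Big)\chi\Big\|\le CN^{-l}\big\|(\hat m+1)^{l+1}\chi\big\|, \tag{B1}
$$

where the $H^{(j)}$ are polynomials in the mode operators.

In terms of the quadratures $\xi,\pi$ of the two modes, $H_B=\frac12(\pi^T\mathsf T\pi+\xi^T\mathsf V\xi)+\Delta/2$, with

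$$
\mathsf T=\begin{pmatrix}0&-1/\sqrt2\\-1/\sqrt2&-\Delta\end{pmatrix},\qquad
\mathsf V=\mathsf T+\begin{pmatrix}u&0\\0&0\end{pmatrix}.
$$

The squared frequencies are the eigenvalues of $\mathsf{TV}$, which gives Eq. (10).

In the stable range, a real linear change of coordinates decouples the two oscillators. Since $\det\mathsf T=-1/2$, their energies have opposite signs, so that $e_k=e_0\pm(\omega_+k_+-\omega_-k_-)$. The identity

$$
\omega_+/\omega_-+\omega_-/\omega_+=2(1+\Delta^2)/\kappa
$$

shows that each frequency ratio occurs for finitely many $v$. The ratio is thus irrational, and the $e_k$ are distinct, for all but countably many $v$.

The quasiparticle vacuum is $\varphi_0\propto\exp(-\xi^TZ\xi/2)$, with $Z>0$ and $Z\mathsf TZ=\mathsf V$. The matrix $\mathsf TZ$ squares to $\mathsf{TV}$ and has negative determinant. Therefore $\det Z=\kappa$, and the Cayley-Hamilton theorem gives

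$$
\pm(\omega_+-\omega_-)Z=\mathsf V-\frac\kappa2\mathsf T^{-1},\qquad
{\rm Tr}\,Z=\frac{|u-(1+\kappa)\Delta|}{\sqrt{1+\Delta^2-\kappa}}.
$$

The Gaussian overlap $Q_B=|\langle0|\varphi_0\rangle|^2=4\sqrt{\det Z}/\det(1+Z)$ is then the right-hand side of Eq. (13).

No other $\varphi_k$ has a larger overlap. The dark state is a squeezed vacuum of the quasiparticles. The probability that it contains $2l$ of them is $Q_B$ times the coefficient of $y^l$ in $\prod_{i=1,2}(1-t_i^2y)^{-1/2}$, where $0\le t_i<1$. That coefficient is at most one.

## Appendix C: The unstable SP

There is a linear combination $Y=Y_1+iY_2$ of quadratures, with $Y_1\ne0$, that evolves under $H_B$ as $e^{\lambda t}Y$, where $\gamma={\rm Re}\,\lambda>0$. The commutator $[Y,Y^\dagger]$ is a conserved number, yet it scales as $e^{2\gamma t}$, so it vanishes. Thus $Y_1$ and $Y_2$ commute, and the observable $|Y|$ evolves as $e^{\gamma t}|Y|$.

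Let $\chi$ be a unit vector supported on $\hat m\le m$. In this state ${\rm Prob}(|Y|>y)\le Cm/y^2$. The probability density of $Y_1$ is at most $2\|\chi\|\,\|\partial_{Y_1}\chi\|\le C\sqrt m$. In the evolved state it follows that ${\rm Prob}(|Y|\le y)\le C\sqrt m\,ye^{-\gamma t}$. Splitting the overlap at $|Y|=e^{\gamma t/3}$ and applying the Cauchy-Schwarz inequality gives

$$
|\langle\chi|e^{-itH_B}|\chi\rangle|\le\min\left(1,\ C\sqrt m\,e^{-\gamma t/3}\right). \tag{C1}
$$

The quadratures evolve linearly, so $\|(\hat m+1)^2e^{-itH_B}\chi\|\le Cm^2e^{\Gamma t}$ for some $\Gamma>0$. Duhamel's formula and Eq. (B1) with $l=1$ give

$$
\big\|(e^{-itH_N}-e^{-itH_B})\chi\big\|\le Cm^2e^{\Gamma t}/N. \tag{C2}
$$

For $m\le N^{1/4}$ and $t\le\tau=\ln N/(4\Gamma)$, this is $O(N^{-1/4})$.

Now let $\psi$ be an eigenstate of $H_N$ with eigenvalue $E$, and let $\chi$ be its normalized projection onto $\hat m\le m$. Then

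$$
{\rm Prob}(\hat m\le m)=|\langle\psi|\chi\rangle|^2
\le\Big\|\frac1\tau\int_0^\tau e^{-it(H_N-E)}\chi\,dt\Big\|^2
\le\frac2\tau\int_0^\tau|\langle\chi|e^{-itH_N}|\chi\rangle|\,dt.
$$

The time integral of Eq. (C1) is at most $C\ln m$, which proves Eq. (11) for $m\le N^{1/4}$. For larger $m$ it holds trivially with $C\ge4$.

## Appendix D: The stable SP

**Virial inequality.** Let $A=b^\dagger a_2$. Direct calculation gives

$$
[\hat K,A-A^\dagger]=\sqrt2\,(\hat n_b-\hat n_2),\qquad
[\hat W,A]=b^\dagger\hat Fa_2+\frac u{2N}\,b\,d^{\dagger2}a_2,
$$

where $\hat F=-v+(u/2N)(\hat n_1+\hat n_3+\hat n_d-2\hat n_2)$ is bounded uniformly in $N$. In an eigenstate $\langle[H,A-A^\dagger]\rangle=0$. The Cauchy-Schwarz inequality then gives

$$
|\langle\hat n_b\rangle-\langle\hat n_2\rangle|\le C\sqrt{(\langle\hat n_b\rangle+1)\langle\hat n_2\rangle}.
$$

Every eigenstate therefore satisfies

$$
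\langle\hat m\rangle\le C(\langle\hat n_2\rangle+1). \tag{D1}
$$

**Approximate eigenstates.** Fix $k$ and apply Rayleigh-Schrödinger perturbation theory in $1/N$ to $\varphi_k$. Each $H^{(j)}$ is a polynomial in the quasiparticle operators, so each order involves finitely many states $\varphi_{k'}$. At a given order, the energy denominators vanish at only finitely many $v$.

On a compact interval $\mathcal V$ of stable values that avoids those points, Eq. (B1) yields a unit vector $\chi_N$ and a number $e_N(v)=e_k+O(1/N)$ such that

$$
\|(H_N-e_N)\chi_N\|\le CN^{-l}. \tag{D2}
$$

The first two derivatives of $e_N(v)$ are bounded uniformly in $N$, and so is each moment of $\hat m$ in $\chi_N$. Projecting onto the invariant subspace $\hat m\le N$ therefore preserves Eq. (D2).

Take $l=9$ and $\delta=N^{-8}$. At least one exact level then lies within $\delta$ of $e_N$.

**Fast levels are rarely resonant.** By Rellich's theorem [21], a Hermitian matrix that depends analytically on a real parameter has analytic eigenvalues and an analytic orthonormal eigenbasis. Label the levels $E_\nu(v)$ of $H_N$ in this way, so that $E_\nu'=\langle\hat n_2\rangle$. Let $B$ bound $|e_N'|$, and call a level *fast* at $v$ if $E_\nu'(v)\ge B+1$.

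Divide $\mathcal V$ into $O(\delta^{-1/2})$ intervals of length at most $\sqrt\delta$. On each of them, $e_N$ lies within $C\delta$ of one of its tangent lines $\ell(v)$. Put $f_\nu=E_\nu-\ell$. A fast level within $\delta$ of $e_N$ has $|f_\nu|\le C\delta$ and $f_\nu'\ge1$. The set of $v$ in the interval where this occurs has measure at most

$$
\sum_\nu\int_{|f_\nu|\le C\delta}|f_\nu'|\,dv
=\int_{-C\delta}^{C\delta}dy\sum_\nu\#\{v:f_\nu(v)=y\}\le2C\delta\mathcal N. \tag{D3}
$$

The last step holds because $\prod_\nu(f_\nu-y)=\det(H_N-\ell-y)$ is a polynomial in $v$ of degree at most $\mathcal N$. It vanishes identically for only finitely many $y$.

Summing over intervals, the exceptional set has measure $O(\mathcal N\sqrt\delta)=O(N^{-2})$. This is summable in $N$. By the Borel-Cantelli lemma, for almost every $v\in\mathcal V$ and all large $N$, no level within $\delta$ of $e_N$ is fast.

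**Identification of the eigenstate.** Fix such a $v$ with irrational $\omega_+/\omega_-$. Let $\psi_N$ be any member of the eigenbasis whose energy $E$ lies within $\delta$ of $e_N$. It has $\langle\hat n_2\rangle<B+1$. By Eq. (D1) its mean depletion is bounded, and hence so is its mean quasiparticle number.

For every $k'$,

$$
(E-e_{k'})\langle\varphi_{k'}|\psi_N\rangle=\langle(H_N-H_B)\varphi_{k'}|\psi_N\rangle=O(1/N).
$$

Thus each component with $k'\ne k$ tends to zero. The bound on the quasiparticle number prevents weight from escaping to large $k'$. Consequently $|\langle\varphi_k|\psi_N\rangle|\to1$. Two orthogonal vectors cannot both have this property, so the window eventually contains exactly one level.

At this $v$, perturbation theory is defined to every order $l>9$. The resulting energy differs from $e_N$ by $O(N^{-9})$, so all other levels are at least $\delta/2$ away from it. Equation (D2) then shows that $\psi_N$ agrees with the order-$l$ vector up to a phase and an error $O(N^{8-l})$. Since that vector has bounded moments of $\hat m$, Eq. (12) follows.

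Countably many intervals $\mathcal V$ and labels $k$ suffice, so for almost every stable $v$ these conclusions hold for all $k$. Finitely many $\varphi_k$ carry all but an arbitrarily small part of the dark state. Hence $Q\to\max_k|\langle0|\varphi_k\rangle|^2=Q_B$, which is Eq. (13).
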